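\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{A FLOW PROOF OF THE FABER--KRAHN INEQUALITY AND THE MONOTONE ROUNDING OF CONVEX DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which flows of convex domains improve the normalized torsional rigidity and the normalized first Dirichlet eigenvalue. First, for each functional and in every dimension, we prove that a nonlocal flow contracts every smooth convex domain to a round point, preserving smoothness and convexity and improving the functional monotonically. This gives a flow proof of the Faber--Krahn inequality for such domains. It also settles a conjecture of Huang, Li, Xie and Yang: the conjecture holds for origin-symmetric domains, fails for a general fixed origin, and holds for all smooth convex domains if the origin follows the center of mass of the torsion function. Second, we prove a sharp Reilly-type inequality for planar eigenfunctions, which makes a Faber--Krahn deficit monotone along the curve shortening flow. Third, we show that both normalized functionals can get worse along the inverse mean curvature flow for $n\ge2$ and along the mean curvature flow for $n\ge3$.
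\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and Background}
Let $T(\Omega)$ and $\lambda_1(\Omega)$ be the torsional rigidity and the first Dirichlet eigenvalue of a bounded domain $\Omega\subset\R^n$, $n\ge2$. At fixed volume, the ball maximizes $T$ (Saint-Venant) and minimizes $\lambda_1$ (Faber--Krahn). Huang, Li, Xie and Yang \cite{HLXY} proposed to explain such facts dynamically, by a flow that leads to the optimal shape and improves the functional all the way. They showed that the Saint-Venant deficit is monotone along the mean curvature flow of convex domains. They did not obtain the monotonicity of the scale-invariant ratio, and their argument does not apply to $\lambda_1$. They left the following problems open for smooth convex domains. The third is their Conjecture 3.

\begin{question}\label{q1}
Is $T/|\cdot|^{(n+2)/n}$ increasing, and $\lambda_1|\cdot|^{2/n}$ decreasing, along the mean curvature flow or the inverse mean curvature flow?
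\end{question}

\begin{question}\label{q2}
Can the Faber--Krahn inequality be proved by a flow?
\end{question}

\begin{question}\label{q3}
Let $u$ be the torsion function and $\nu$ the outer unit normal. Does the flow with outer normal velocity
\begin{equation}\label{fixed}
V=-\frac{x\cdot\nu}{|\nabla u|^2}
\end{equation}
preserve convexity and contract the domain smoothly to a round point?
\end{question}

The interest of \eqref{fixed} is that $T/|\cdot|^{(n+2)/n}$ increases as long as a smooth convex solution exists \cite[Section 9]{HLXY}. The difficulty is that the speed is nonlocal, contains no curvature term, and blows up if a corner forms. We answer Questions \ref{q2} and \ref{q3} in all dimensions, and Question \ref{q1} in every case except the curve shortening flow.

\subsection{Convergence to a round point along monotone flows}
We treat two cases together.
\begin{itemize}
\item[(T)] $u=u_\Omega$ solves $-\Delta u=1$ in $\Omega$, $u=0$ on $\partial\Omega$, and $\J(\Omega)=T(\Omega)=\int_\Omega u$.
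\item[(E)] $u=u_\Omega$ is the positive first Dirichlet eigenfunction with $\int_\Omega u^2=\lambda_1^{-(n+4)/2}$, and $\J(\Omega)=\frac2{n+2}\lambda_1(\Omega)^{-(n+2)/2}$.
\end{itemize}
In both cases $u_{r\Omega}(rx)=r^2u_\Omega(x)$. Put
\[
F(\Omega)=\frac{\J(\Omega)}{|\Omega|^{(n+2)/n}},\qquad p(\Omega)=\frac{\int_\Omega xu\,dx}{\int_\Omega u\,dx}.
\]
In case (E), $F$ increases exactly when $\lambda_1|\cdot|^{2/n}$ decreases. We consider the flow
\begin{equation}\label{flow}
V=-\frac{(x-p(\Omega_t))\cdot\nu}{|\nabla u_{\Omega_t}|^2}\qquad\text{on }\partial\Omega_t.
\end{equation}
A solution is a smooth family of bounded domains satisfying \eqref{flow} with $V<0$.

\begin{theorem}\label{main}
Let $\Omega_0\subset\R^n$ be a bounded smooth convex domain. In each of the cases (T) and (E), the flow \eqref{flow} has a unique solution on a maximal interval $[0,t_*)$, with $t_*<\infty$, and:
\begin{enumerate}
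\item every $\Omega_t$ is convex;
\item $\frac d{dt}F(\Omega_t)\ge0$, with equality only if $\Omega_t$ is a ball;
\item as $t\to t_*$, the domains shrink to a point $x_*$, and $|\Omega_t|^{-1/n}(\Omega_t-x_*)$ converges in $C^\infty$ to a ball centered at the origin.
\end{enumerate}
\end{theorem}

No symmetry, pinching or strict convexity is assumed. Rescaling to constant volume, we obtain at once:

\begin{corollary}
Every bounded smooth convex domain can be deformed smoothly to a ball, through convex domains of the same volume, so that $\lambda_1$ has negative derivative as long as the domain is not a ball. The same holds for $-T$. In particular, the Faber--Krahn and Saint-Venant inequalities hold for these domains, with equality only for balls.
\end{corollary}

If $\Omega_0=-\Omega_0$, uniqueness gives $p(\Omega_t)=0$. So Theorem \ref{main} answers Question \ref{q3} affirmatively for origin-symmetric domains. In general the recentering cannot be dropped.

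\begin{theorem}\label{sing}
For every $n\ge2$ there is a bounded smooth strictly convex domain containing the origin from which no smooth convex solution of \eqref{fixed} shrinks to a point.
\end{theorem}

\subsection{The Faber--Krahn inequality by the curve shortening flow}
In the plane we also obtain the eigenvalue counterpart of the deficit monotonicity in \cite{HLXY}. Let $j$ be the first positive zero of the Bessel function $J_0$, and let $\kappa$ denote curvature.

\begin{theorem}\label{csf}
Let $\Omega\subset\R^2$ be a bounded smooth convex domain, and let $v$ be its first eigenfunction with $\int_\Omega v^2=1$. Then
\begin{equation}\label{reilly}
\int_{\partial\Omega}\kappa|\nabla v|^2\,d\sigma\le\frac{2\lambda_1(\Omega)^2}{j^2},
\end{equation}
with equality only for disks. Consequently, along the curve shortening flow, the deficit $|\Omega_t|/(\pi j^2)-1/\lambda_1(\Omega_t)$ is nonincreasing and tends to zero.
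\end{theorem}

\subsection{Failure of monotonicity along curvature flows}

\begin{theorem}\label{counter}
In each of the cases (T) and (E), there are smooth convex domains with positive principal curvatures for which $\frac d{dt}\big|_{t=0}F(\Omega_t)<0$
\begin{enumerate}
\item along the inverse mean curvature flow, for every $n\ge2$;
\item along the mean curvature flow, for every $n\ge3$.
\end{enumerate}
\end{theorem}

\subsection*{Further Remarks}
Monotone paths to the ball can be built by continuous Steiner symmetrization \cite{Brock,Buttazzo}, but they do not come from a smooth evolution equation. Flows driven by $|\nabla u|$ occur in the quasi-static droplet model. There Feldman and Kim \cite{FK} proved convergence of weak solutions to a ball under a geometric condition, and Chau and Weinkove \cite{CW} showed that convexity can be lost.

The closest work is that of Crasta and Fragal\`a \cite{CF}. They prove smooth convergence, for torsion and origin-symmetric bodies, of flows whose speed contains the Gauss curvature divided by $|\nabla u|^2$. Case (T) of our Lemma \ref{lower} follows their combination of Tso's quotient \cite{Tso} with a subharmonic function. Their equation is of second order, and its nonlocal term is of lower order. In \eqref{flow} the nonlocal term is the principal part, so a different regularity argument is needed. Our Harnack inequality uses the idea of integrating a Hopf estimate in time, as in Silvestre \cite{Sil} and Chang-Lara and Guillen \cite{CG}. We apply it to the normal field of the level sets, with a quadratic correction in the manner of Ladyzhenskaya and Ural'tseva (see \cite[Chapter 13]{GT}) and of Caffarelli \cite{Caf}.

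\medskip
\noindent\textbf{Outline of the paper.} Section 2 collects preliminaries. Section 3 treats short-time existence, convexity and monotonicity. Section 4 contains the a priori estimates and proves Theorem \ref{main}. Sections 5, 6 and 7 prove Theorems \ref{sing}, \ref{csf} and \ref{counter}. Section 8 records what remains open.

\section{Preliminaries}

We write $g=|\nabla u|$, $y=x-p(\Omega)$ and $h=y\cdot\nu$. The mean curvature $H$ is the sum of the principal curvatures. In both cases, $\rho$ denotes the torsion function. For a deformation with normal velocity $V$, the formulas of Hadamard and Pohozaev \cite{HP} read
\begin{equation}\label{had}
\frac d{dt}\J=\int_{\partial\Omega}g^2V\,d\sigma,\qquad (n+2)\J=\int_{\partial\Omega}g^2h\,d\sigma.
\end{equation}
Let $\langle\cdot\rangle$ be the average on $\partial\Omega$ with respect to $h\,d\sigma$, a measure of mass $n|\Omega|$. Then
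\begin{equation}\label{dF}
\frac d{dt}\log F=\frac1\J\int_{\partial\Omega}\big(g^2-\langle g^2\rangle\big)V\,d\sigma,\qquad\langle g^2\rangle=\frac{(n+2)\J}{n|\Omega|}.
\end{equation}
We use two classical theorems in both cases. If $\Omega$ is convex, then $\log u$ is concave \cite{BL,Ken}. If $\Omega$ is smooth and $g$ is constant on $\partial\Omega$, then $\Omega$ is a ball \cite{Serrin}.

Let $\mathcal K_R$ be the class of convex domains with $B_{1/R}\subset\Omega\subset B_R$. It is compact in the Hausdorff distance, and $u$ and the eigenvalues are continuous on it. Barriers, interior estimates and compactness give, uniformly on $\mathcal K_R$,
\begin{equation}\label{basic}
|\nabla\rho|+|\nabla u|+|\Delta u|\le C,\qquad u\ge c(d)>0\ \text{ on }\{\dist(\cdot,\partial\Omega)\ge d\},
\end{equation}
as well as $\lambda_2-\lambda_1\ge c$ and $\dist(p,\partial\Omega)\ge c$. For smooth $\Omega$, the maximum principle gives
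\begin{equation}\label{mp}
\varphi|_{\partial\Omega}=0,\quad|\Delta\varphi|\le K\quad\Longrightarrow\quad|\varphi|\le K\rho,\quad|\partial_\nu\varphi|\le K|\nabla\rho|.
\end{equation}

The shape derivative $U$ of $u$ equals $gV$ on $\partial\Omega$. For smooth $\Omega\in\mathcal K_R$,
\begin{equation}\label{shape}
\|U\|_\infty+\|\Delta U\|_\infty+|\dot p|\le C\max_{\partial\Omega}|gV|.
\end{equation}
In case (T) this is the maximum principle. In case (E), we have $-\Delta U=\lambda_1U+\dot\lambda_1u$, and $|\dot\lambda_1|+|\int uU|\le C\max|gV|$ by \eqref{had}. After subtracting the harmonic extension of $gV$, the spectral gap bounds $U$ in $L^2$, and elliptic estimates bound it in $L^\infty$.

Write $\partial\Omega=\{e^{f(\omega)}\omega:\omega\in\Sp\}$, and identify functions on $\Sp$ and on $\partial\Omega$. Then \eqref{flow} becomes
\[
f_t=-\G(f),\qquad\G(f)=\frac h{(x\cdot\nu)g^2}=\frac{1-e^{-f}p\cdot(\omega-\nabla f)}{g^2}.
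\]
The map $\G$ commutes with rotations. On the open set where $g>0$, it is smooth from $C^{1,\varepsilon}$ to $C^{0,\varepsilon}$ for $0<\varepsilon<1$, and from $H^{s+1}$ to $H^s$ for large $s$. This follows by pulling the Dirichlet problem back to a fixed domain and applying the implicit function theorem; see \cite[Chapter 5]{HP} and \cite[Theorem 8.34]{GT}.

\begin{lemma}\label{lin}
Let $\Omega\in\mathcal K_R$ be smooth, with $g\ge c_0$ on $\partial\Omega$. Let $\psi>0$ be the harmonic extension of $(x\cdot\nu)g$. Given $w$ on $\partial\Omega$, let $\psi W$ be the harmonic extension of $\psi w$. Then
\[
\G'(f)w=\frac{2h}{g^2}\,\partial_\nu W+\frac{e^{-f}}{g^2}\,p\cdot\nabla w+\mathcal Rw,\qquad\|\mathcal Rw\|_\infty\le C(n,R,c_0)\|w\|_\infty.
\]
For fixed $\Omega$ and large $s$, the operator $\mathcal R$ is bounded on $H^s$.
\end{lemma}

\begin{proof}
The variation $w$ moves $x\in\partial\Omega$ with velocity $wx$. Hence $U=\psi w$ on $\partial\Omega$, and the variation of $g$ is
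\[
-\partial_\nu U-w\,\nu\cdot D^2u\,x=-\psi\,\partial_\nu W-\partial_\nu(U-\psi W)-w\big(g+\partial_\nu(\psi+x\cdot\nabla u)\big).
\]
The functions $U-\psi W$ and $\psi+x\cdot\nabla u$ vanish on $\partial\Omega$. Their Laplacians are bounded by $C\|w\|_\infty$ and by $C$, respectively. Now differentiate the formula for $\G$, and use \eqref{mp} and \eqref{shape}. The last assertion follows from elliptic regularity.
\end{proof}

\section{Convexity and monotonicity along the nonlocal flows}

\begin{lemma}\label{short}
From every bounded smooth convex domain, \eqref{flow} has a unique solution for a short time.
\end{lemma}

\begin{proof}
Put the origin at $p(\Omega_0)$. By Lemma \ref{lin}, $\G'(f_0)$ differs by a bounded operator on $H^s$ from $a\Lambda$, where $a=2h/g^2>0$ and $\Lambda$ is the Dirichlet-to-Neumann operator. The operator $a\Lambda$ is elliptic of order one, and it is self-adjoint and nonnegative in $L^2(a^{-1}d\sigma)$. So $-\G'(f_0)$ generates an analytic semigroup on $H^s$ with domain $H^{s+1}$, and the same holds for $f$ near $f_0$.

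Under this condition a smooth fully nonlinear equation has a unique local solution in $C([0,\tau];H^{s+1})\cap C^1([0,\tau];H^s)$, depending smoothly on the datum \cite[Sections 8.1 and 8.3]{Lun}. The map $O\mapsto f_0\circ O$ is smooth from $SO(n)$ to $H^{s+1}$. Hence so is $O\mapsto f(t)\circ O$, and $f$ is smooth. (This last argument is also used in \cite[Section 3]{CF}.)
\end{proof}

Let $[0,t_*)$ be the maximal interval of existence. We follow boundary points along the trajectories
\begin{equation}\label{traj}
\dot x=-y/g^2,
\end{equation}
whose normal velocity is $V$.

\begin{lemma}\label{convex}
Every $\Omega_t$ is convex.
\end{lemma}

\begin{proof}
We work on a compact time interval, on which the constants may depend. Let $\Omega=\Omega_t-p(\Omega_t)$, let $\|\cdot\|_t$ be its gauge function, and let $K$ be its convex hull. Put $m(t)=\max_{\overline K}\log\|\cdot\|_t$. Then $m\ge0$ is Lipschitz, $m(0)=0$, and $\Omega\subset K\subset e^m\Omega$. By Osgood's lemma it suffices to prove that $m'\le Cm|\log m|$ almost everywhere where $m>0$ is small.

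We first claim that for $(D',D)=(\Omega,K)$ and $(D',D)=(K,e^m\Omega)$,
\begin{equation}\label{comp}
u_{D'}\le(1+Cm|\log m|)\,u_D.
\end{equation}
In case (T) this is the maximum principle. In case (E), let $A=\lambda_1(D)(-\Delta_D)^{-1}$. Since $\lambda_1(D')\le e^{2m}\lambda_1(D)$, we have $u_{D'}\le e^{2m}Au_{D'}$, and so $u_{D'}\le e^{2km}A^ku_{D'}$ for all $k$. Write $u_{D'}=au_D+\varphi$ with $a\le1$ and $\varphi\perp u_D$. The domain $D$ is a union of balls of a fixed radius, so Hopf's lemma gives $u_D\ge c\dist(\cdot,\partial D)\ge cA1$. A fixed power of $A$ maps $L^2$ to $L^\infty$. Thus the spectral gap gives $|A^k\varphi|\le C\vartheta^ku_D$ for large $k$, with a fixed $\vartheta<1$. Taking $k$ of order $|\log m|$ proves \eqref{comp}.

Let $z=\sum a_iy_i$ attain the maximum defining $m$, where $y_i\in\partial\Omega$, $a_i>0$ and $\sum a_i=1$. Let $\nu$ be the normal at $\bar y=e^{-m}z\in\partial\Omega$. Since $K$ touches $\partial(e^m\Omega)$ from inside at $z$, the vector $\nu$ is an outer normal of $K$ at $z$. Hence it is the normal of $\Omega$ at each $y_i$, and $y_i\cdot\nu=e^m\bar y\cdot\nu$. Move the $y_i$ according to \eqref{traj}. The resulting function $\log\|z(t)\|_t$ touches $m$ from below, so
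\[
m'=\frac1{g(\bar y)^2}-\sum_i\frac{a_i}{g(y_i)^2}+(1-e^{-m})\frac{\dot p\cdot\nu}{\bar y\cdot\nu}.
\]
Log-concavity gives $\prod u_K(y_i-s\nu)^{a_i}\le u_K(z-s\nu)$. Apply \eqref{comp} on both sides, divide by $s$, and let $s\to0^+$. We get
\[
\prod_i g(y_i)^{a_i}\le(1+Cm|\log m|)\,g(\bar y).
\]
The arithmetic-geometric mean inequality now gives $m'\le Cm|\log m|$.
\end{proof}

By \eqref{had}, $\frac d{dt}\J=-n|\Omega_t|$. In the time variable $\tau=-\log\J$, formula \eqref{dF} becomes
\begin{equation}\label{mono}
\frac d{d\tau}\log F=\langle g^2\rangle\langle g^{-2}\rangle-1\ge0.
\end{equation}
This is the Cauchy--Schwarz argument of \cite[Section 9]{HLXY}. By Serrin's theorem, equality holds only for balls. Parts (1) and (2) of Theorem \ref{main} are proved.

If $a_1\le\dots\le a_n$ are the semiaxes of the John ellipsoid of a convex domain, then $\J\le Ca_1^2|\Omega|$. Hence $F\le C(a_1/a_n)^{2/n}$. So $F$ is bounded above, and by \eqref{mono} the ratio $a_n/a_1$ stays bounded along the flow. The size $\ell(t)=\J(\Omega_t)^{1/(n+2)}$ is therefore comparable to both the inradius and the diameter, and
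\begin{equation}\label{size}
-C\le(\ell^2)'\le-c.
\end{equation}
In particular $t_*<\infty$.

\section{A priori estimates and convergence to a round point}

Fix $t_1\in[t_*/2,t_*)$. Translate and rescale space by $\ell(t_1)$ and time by $\ell(t_1)^2$, so that $t_1$ becomes $0$, with $\ell(0)=1$ and $p(0)=0$. The domains are nested. By \eqref{size}, we obtain a solution on an interval $[-4\delta,0]$ with
\[
\Omega_t\in\mathcal K_R,\qquad h\ge2h_0>0.
\]
Here $\delta$, $R$, $h_0$ and all constants below are independent of $t_1$. Our aim is to bound $f(\cdot,0)$ in every $C^k$.

\subsection{A lower bound for the gradient}

\begin{lemma}\label{lower}
For $t\in[-3\delta,0]$, we have $g\ge c$ on $\partial\Omega_t$.
\end{lemma}

\begin{proof}
Let $P=-u_t$, which equals $h/g$ on the boundary. Let $\nabla'$ be the tangential gradient and $q=y\cdot\nabla'g$. Along \eqref{traj},
\begin{equation}\label{evol}
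\dot\nu=-\frac{2h}{g^3}\nabla'g,\qquad\dot h=-\frac h{g^2}-\dot p\cdot\nu-\frac{2hq}{g^3},\qquad\dot g=\partial_\nu P+\frac{hu_{\nu\nu}-q}{g^2}.
\end{equation}
By \eqref{shape}, $|\dot p|+|\Delta P|\le C\max_{\partial\Omega_t}g^{-1}$.

\emph{Case (T).} The function $S=(|\nabla u|^2+2u/n)^{1/2}$ is subharmonic \cite[Theorem 8]{CF}. Indeed, with $B=D^2u+\frac1nI$, we have $S\nabla S=B\nabla u$ and $S\Delta S=|B|^2-|\nabla S|^2\ge0$. So $\Theta=2u-y\cdot\nabla u-h_0S$ is superharmonic. On the boundary,
\[
\Theta=g(h-h_0),\qquad\partial_\nu\Theta=\frac{h_0}n-g-(h-h_0)u_{\nu\nu}+q.
\]
Let $\Phi=P/\Theta=h/(g^2(h-h_0))$ on $\partial\Omega_t$. The function $(\max\Phi)\Theta-P$ is nonnegative in $\Omega_t$ and vanishes at a maximum point of $\Phi$. At that point $\partial_\nu P\ge\Phi\,\partial_\nu\Theta$, so
\[
\dot g\ge\Phi\Big(\frac{h_0}n-g\Big)+\frac{h_0q}{g^2(h-h_0)}.
\]
In the derivative of $\log\Phi$ the terms containing $q$ cancel, and we obtain
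\[
\frac{\dot\Phi}\Phi\le-2\Phi\Big(\frac{h_0}{ng}-1\Big)+\frac{h_0}{h-h_0}\Big(\frac1{g^2}+\frac{\dot p\cdot\nu}h\Big)\le-c\Phi^{3/2}+C.
\]

\emph{Case (E).} Let $\Phi=h/g$. At a maximum point of $\Phi$ we have $\nabla'g=(g/h)\nabla'h$. Since $y\cdot\nabla'h$ is the second fundamental form evaluated on the tangential part of $y$, this gives $q\ge0$. Also $u_{\nu\nu}=Hg\ge0$. The harmonic extension of $\Phi$ has nonnegative normal derivative at this point, so \eqref{mp} gives $\partial_\nu P\ge-C\Phi|\nabla\rho|$. Thus
\[
\frac{\dot\Phi}\Phi=-\frac1{g^2}-\frac{\dot p\cdot\nu}h-\frac{q+hu_{\nu\nu}}{g^3}-\frac{\partial_\nu P}g\le-\frac{1-C|\nabla\rho|}{g^2}+\frac Cg.
\]
Let $\mathcal P(x,\xi)$ be the Poisson kernel. By comparison with a half-space, $\mathcal P\le C|x-\xi|^{1-n}$. We have $|\nabla\rho(x)|=\int\mathcal P(x,\xi)\,d\xi$ and $g(x)=\lambda_1\int\mathcal P(x,\xi)u(\xi)\,d\xi$. Splitting the first integral at distance $d$ from the boundary and using \eqref{basic}, we get $|\nabla\rho|\le Cd^{1/n}+C(d)g$. For a small fixed $d$ this gives $\dot\Phi/\Phi\le-c\Phi^2+C$.

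In both cases $(\max\Phi)'\le-c(\max\Phi)^2+C$ almost everywhere. This bounds $\max\Phi$ after time $\delta$, independently of its initial value.
\end{proof}

Now $\psi\ge c$, and $|\psi+x\cdot\nabla u|\le C\rho$ by \eqref{mp}. So there is $u_0>0$ such that $-x\cdot\nabla u\ge c$ on $\{u\le u_0\}$. On this set, $u$ is comparable to the distance to the boundary, and $(\omega,u)$, with $\omega=x/|x|$, are uniformly bi-Lipschitz coordinates.

\subsection{A weak Harnack inequality}
For $\omega_0\in\Sp$, $t_0\in[-2\delta,0]$ and $r\le r_0:=\min(1,\delta,u_0)$, let
\[
Q_r=\{(x,t):\ t_0-r\le t\le t_0,\ x\in\overline{\Omega_t},\ u(x,t)\le r,\ |\omega-\omega_0|\le r\}.
\]

\begin{lemma}\label{harnack}
Given $K\ge1$ and $\alpha\in(0,1)$, there are $\theta,c\in(0,1)$ and a probability measure $\mathfrak m$ on each $Q_r$ with the following property. Suppose that $\varphi\ge0$ is smooth on $Q_r$ and
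\[
L\varphi:=\Delta\varphi+b\cdot\nabla\varphi\le0\ \text{ where }u>0,\qquad\varphi_t+\beta\cdot\nabla\varphi\ge0\ \text{ where }u=0,
\]
with $|b|\le Ku^{\alpha-1}$, $|\beta|\le K$ and $\beta\cdot\nu-V\ge1/K$. Then $\varphi\ge c\int\varphi\,d\mathfrak m$ on $Q_{\theta r}$.
\end{lemma}

\begin{proof}
Put $z=u/(\sigma r)$ with $0<\sigma\le1/2$. Let $\chi(\omega)$ satisfy $r|\nabla\chi|+r^2|D^2\chi|\le C$. Where $0<z\le1$,
\[
|Lz|+|L\chi|\le C\sigma^\alpha(\sigma r)^{-2}z^{\alpha-1},\qquad Lz^{1+\alpha}\ge(c-C\sigma^\alpha)(\sigma r)^{-2}z^{\alpha-1}.
\]
Fix $\sigma$ so small that $Lz^{1+\alpha}\ge2|Lz|+|L\chi|$ for the functions $\chi$ used below.

Let $\mu(t)$ be the minimum of $\varphi(\cdot,t)$ on $\{z=1,\ |\omega-\omega_0|\le3r/4\}$. By the interior weak Harnack inequality \cite[Theorem 8.18]{GT} and a chain of balls, $\mu(t)$ is at least a fixed multiple of the average of $\varphi(\cdot,t)$ over $\{\frac12\le z\le1,\ |\omega-\omega_0|\le r/4\}$. Let $\mathfrak m$ be the mean of these averages over $t\in[t_0-2\theta r,t_0-\theta r]$. Let $\eta(\omega)\in[0,1]$ be a cutoff equal to $1$ for $|\omega-\omega_0|\le r/4$ and to $0$ for $|\omega-\omega_0|\ge r/2$.

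\emph{Step 1: a fixed time.} Suppose that $\Xi=\varphi+l-k\eta\ge0$ on $\{u=0\}$, for numbers $k,l\ge0$. The function $\widetilde\Xi=\Xi+k(2z-z^{1+\alpha})$ is a supersolution of $L$ in $\{0<z<1,\ |\omega-\omega_0|<3r/4\}$. It is nonnegative on the boundary of this set, and it is at least $\mu$ where $z=1$. Hence $\widetilde\Xi\ge0$ there, and
\begin{equation}\label{inside}
\varphi\ge k(\eta-2z)-l.
\end{equation}
Suppose also that $\Xi=0$ at a boundary point $x_1$ whose direction satisfies $|\omega_1-\omega_0|\le r/2$. On $\{z\le1,\ |\omega-\omega_1|\le r/4\}$ the maximum principle gives
\[
\widetilde\Xi\ge\frac\mu2\Big(z+z^{1+\alpha}-\frac{32|\omega-\omega_1|^2}{r^2}\Big),
\]
with equality at $x_1$. Therefore
\begin{equation}\label{hopf}
\partial_\nu\Xi(x_1)\le(Ck-c\mu)/r.
\end{equation}

\emph{Step 2: integration in time.} Let $t'=t_0-2\theta r$ and $\varepsilon>0$. Take
\[
k(t)=\frac{c_1}r\int_{t'}^t\mu,\qquad l(t)=\varepsilon(1+t-t')+\frac{C_1}r\int_{t'}^tk.
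\]
Suppose that $\Xi$ vanishes on $\{u=0\}$ for the first time at $(x_1,t)$. Then $\eta(\omega_1)>0$, so Step 1 applies. At this point $\nabla'\Xi=0$ and $\Xi_t+V\partial_\nu\Xi\le0$. By \eqref{hopf},
\[
l'-k'-\frac{Ck}r\le\Xi_t+\beta\cdot\nabla\Xi\le(\beta\cdot\nu-V)\partial_\nu\Xi\le\frac{Ck-c\mu}r.
\]
This is impossible if $c_1$ is small and $C_1$ is large, independently of $\theta$. So \eqref{inside} holds on $[t',t_0]$. Let $\varepsilon\to0$. Since $k$ is nondecreasing, $\varphi\ge k(t)(1-2\theta/\sigma-2C_1\theta)$ on $Q_{\theta r}$. For small $\theta$ this is at least $\frac12k(t_0-\theta r)\ge c\int\varphi\,d\mathfrak m$.
\end{proof}

\subsection{H\"older continuity of the normal}

\begin{proposition}\label{holder}
There is $\alpha\in(0,1)$ such that $\|f(\cdot,t)\|_{C^{1,\alpha}}\le C$ for $t\in[-2\delta,0]$.
\end{proposition}

\begin{proof}
Let $N=-\nabla u/g$ on $\{u\le u_0\}$. Since $\Delta\nabla u$ is parallel to $N$,
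\[
\Delta N=-|\nabla N|^2N-2\nabla\log g\cdot\nabla N,\qquad\nabla g=g\,\partial_NN-(\Delta u+g\operatorname{div}N)N.
\]
Hence $|\Delta N|\le C_2(|\nabla N|^2+1)$. On the boundary $\nabla'g=g\,\partial_\nu N$, so the first formula in \eqref{evol} reads
\[
N_t+\beta\cdot\nabla N=0,\qquad\beta=\frac{2h\nu-y}{g^2},\qquad\beta\cdot\nu-V=\frac{2h}{g^2}.
\]

\emph{Step 1: the oscillation of $N$ on $Q_r$ tends to zero with $r$, uniformly.} Otherwise there are cylinders with $r\to0$, possibly for different choices of $t_1$, each containing two points at which the values of $N$ differ by a fixed amount. The speed is bounded. So along a subsequence the domains at the two times converge to one $\Omega\in\mathcal K_R$, and the two points converge to one $\bar x\in\partial\Omega$. In the limit $u_\Omega\ge c\dist(\cdot,\partial\Omega)$.

The vector $N$ is the outer normal of a convex superlevel set of $u$. Hence its two limits are distinct outer normals of $\Omega$ at $\bar x$, and $\Omega$ lies in a wedge of opening less than $\pi$ whose edge contains $\bar x$. In polar coordinates $(s,\vartheta)$ about the edge, $Cs^a\cos(a'\vartheta)$ is an upper barrier if $1<a<a'$ and $a'$ is close to $1$. Thus $u_\Omega(x)=o(|x-\bar x|)$. This contradicts the lower bound on the segment from $\bar x$ to the origin.

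\emph{Step 2: decay.} Suppose that $|N-N_0|\le\varrho\le1/(2C_2)$ on $Q_r$, for some $N_0\in\R^n$. For a unit vector $e$ put
\[
\varphi=\varrho-(N-N_0)\cdot e+C_2\big(\varrho^2-|N-N_0|^2\big)+2C_2\rho+C(t-t_0+r)\ge0.
\]
Then $\Delta\varphi\le2|\Delta N|-2C_2|\nabla N|^2-2C_2\le0$. On the boundary $\rho_t+\beta\cdot\nabla\rho=(\beta\cdot\nu-V)\partial_\nu\rho$ is bounded, so Lemma \ref{harnack} applies if $C$ is large. With $\overline N=\int N\,d\mathfrak m$, it gives on $Q_{\theta r}$
\[
\varrho-(N-N_0)\cdot e+C_2\varrho^2+Cr\ge c\big(\varrho-(\overline N-N_0)\cdot e\big).
\]
Let $N_1=N_0+c(\overline N-N_0)$. Since $e$ is arbitrary,
\[
|N-N_1|\le(1-c)\varrho+C_2\varrho^2+Cr\quad\text{on }Q_{\theta r}.
\]
By Step 1 we can start at a fixed small scale with $\varrho=c/(2C_2)$. Iteration gives $\osc_{Q_r}N\le Cr^\alpha$, which proves the proposition.
\end{proof}

\subsection{Higher derivatives}

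\begin{proposition}\label{higher}
For every $k\ge2$, we have $\|f(\cdot,0)\|_{C^k}\le C_k$.
\end{proposition}

\begin{proof}
We first show that there is $\gamma\in(0,\alpha]$ with the following property. If $t_0\in[-\delta,0]$, $r\le r_0$ and $w_t+\G'(f)w=\Sigma$ on $\Sp\times[t_0-r,t_0]$, then
\begin{equation}\label{linest}
[w(\cdot,t_0)]_{C^\gamma}\le C\big(r^{-\gamma}\sup|w|+r^{1-\gamma}\sup|\Sigma|\big).
\end{equation}
The extension $W$ of Lemma \ref{lin} satisfies $\Delta W+2\nabla\log\psi\cdot\nabla W=0$ and $|W|\le\sup|w|$. By Proposition \ref{holder} and Schauder estimates, $\psi$ is bounded in $C^\alpha$, so $|\nabla\log\psi|\le Cu^{\alpha-1}$. On the boundary, Lemma \ref{lin} gives $W_t+\beta\cdot\nabla W=\Sigma-\mathcal Rw$, for a bounded field $\beta$ with $\beta\cdot\nu-V=2h/g^2$.

Let $B=\sup|\Sigma-\mathcal Rw|$ and $s\le r$. Apply Lemma \ref{harnack} to $W-\inf_{Q_s}W$ and to $\sup_{Q_s}W-W$, each increased by $B(t-t_0+s)$. Adding the results gives
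\[
\osc_{Q_{\theta s}}W\le(1-c)\osc_{Q_s}W+2Bs,
\]
and \eqref{linest} follows by iteration.

Let $Z^k$ denote any product of $k$ infinitesimal rotations. Since $\G$ commutes with rotations, $w=Z^kf$ solves the equation above, with $-\Sigma$ a sum of terms
\[
\G^{(i)}(f)[Z^{k_1}f,\dots,Z^{k_i}f],\qquad i\ge2,\quad k_1,\dots,k_i\ge1,\quad k_1+\dots+k_i=k.
\]
The functions $f(\cdot,t)$ lie in a fixed compact subset of $C^{1,\gamma/4}$ on which $g\ge c$. Hence these multilinear maps are uniformly bounded on $C^{1,\gamma/4}$. Put $A(t)=(1+\|f(\cdot,t)\|_{C^{k,\gamma}})^{1/(k-1)}$. Interpolation between $C^{1,\gamma}$ and $C^{k,\gamma}$ gives
\[
\|f\|_{C^k}\le CA^{k-1-\gamma},\qquad\|Z^{l}f\|_{C^{1,\gamma/4}}\le CA^{l-3\gamma/4}\quad(1\le l<k).
\]
In particular $|\Sigma|\le CA^{k-3\gamma/2}$.

Let $t_0$ maximize $(t+\delta)A(t)$ on $[-\delta,0]$. Write $A=A(t_0)$ and $r=M/A$, with $M$ a large constant. If $r>\min(r_0,(t_0+\delta)/2)$, then $(t_0+\delta)A\le CM$. Otherwise $A(t)\le2A$ on $[t_0-r,t_0]$, and \eqref{linest} gives
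\[
A^{k-1}\le CA^{k-1-\gamma}+CM^{-\gamma}A^{k-1}+CM^{1-\gamma}A^{k-1-\gamma/2}.
\]
Fixing $M$ with $CM^{-\gamma}\le1/2$, we get $A\le C$. In either case $\delta A(0)\le(t_0+\delta)A\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove (3). We return to the original variables. By Lemma \ref{lower} and Proposition \ref{higher}, the domains $\widetilde\Omega_t=(\Omega_t-p(\Omega_t))/\ell(t)$ are precompact in $C^\infty$, with $g$ bounded below. If $\ell$ did not tend to zero, $\Omega_t$ would converge smoothly to a convex domain, and Lemma \ref{short} would extend the flow. So $\Omega_t$ shrinks to a point $x_*$, and $\tau\to\infty$. By \eqref{size}, $\ell^2$ is comparable to $t_*-t$.

The right-hand side of \eqref{mono} is integrable in $\tau$, because $F$ is bounded. By the uniform estimates it is Lipschitz in $\tau$, so it tends to zero. Thus $g$ is constant on the boundary of every limit of $\widetilde\Omega_t$. By Serrin's theorem, every limit is the ball with $p=0$ and $\J=1$. Hence $\widetilde\Omega_t$ converges to this ball.

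Finally, $\ell\dot p$ is a continuous function of $\widetilde\Omega_t$, and it vanishes on the ball by symmetry. So $|\dot p|=o((t_*-t)^{-1/2})$, and $|p(\Omega_t)-x_*|=o(\ell(t))$.
\end{proof}

\section{A singularity for the flow with a fixed origin}

\begin{proof}[Proof of Theorem \ref{sing}]
For $\phi\in[\pi/3,5\pi/12]$, let $\nu_\pm(\phi)=(-\cos\phi,\pm\sin\phi,0,\dots,0)$. Let
\[
K=\{x\in B_1:\ x\cdot\nu_+(5\pi/12)<0,\ x\cdot\nu_-(5\pi/12)<0\}.
\]
Choose a smooth strictly convex $\Omega_0$ with $\overline K\subset\Omega_0\subset K+B_\varepsilon$. It contains the origin. Along \eqref{fixed} we have $\frac d{dt}T=-n|\Omega_t|$. So a solution that shrinks to a point lives for a time at least $T(\Omega_0)/(n|\Omega_0|)$, which exceeds $800\varepsilon^2$ for small $\varepsilon$. We show that no smooth convex solution exists on $[0,800\varepsilon^2]$.

Suppose one does. Its boundary points can be moved by $\dot x=-x/g^2$. Hence its support function $h_t$ is positive and nonincreasing, and $\partial_t\log h_t(\nu)=-g(x)^{-2}$ for almost every $t$, where $x$ is a boundary point with normal $\nu$. Put $m(\phi)=\max_\pm h_t(\nu_\pm(\phi))$.

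For $\phi'<\phi$ we have $\nu_+(\phi')=a\nu_+(\phi)+b\nu_-(\phi)$, where
\[
a>0,\qquad b\ge\sin(\phi-\phi'),\qquad a+b=\frac{\cos\phi'}{\cos\phi}\le2.
\]
The same holds with the signs exchanged, so $m(\phi')\le2m(\phi)$. Let $x\in\partial\Omega_t$ have normal $\nu_+(\phi')$. The affine functions
\[
l_1(\xi)=(x-\xi)\cdot\nu_+(\phi'),\qquad l_2(\xi)=m(\phi)-\xi\cdot\nu_-(\phi)
\]
are nonnegative on $\Omega_t$, and $\Delta(l_1l_2)=2\cos(\phi+\phi')\le-1$. So $u\le l_1l_2$, and $g(x)\le l_2(x)$. Moreover $0<x\cdot\nu_+(\phi')\le(a+b)m(\phi)-bl_2(x)$. Therefore
\begin{equation}\label{gsmall}
g(x)\le\frac{2m(\phi)}{\sin(\phi-\phi')}.
\end{equation}
The same bound holds at points with normal $\nu_-(\phi')$.

Let $\phi_i=\pi/3+2^{-i}\pi/12$, so that $\sin(\phi_i-\phi_{i+1})\ge2^{-i}/8$. Suppose that $m(\phi_i)\le4^{-i}\varepsilon$ for $t\ge t_i$. This holds for $i=0$ with $t_0=0$. At time $t_i$ we have $m(\phi_{i+1})\le2\cdot4^{-i}\varepsilon$. By \eqref{gsmall}, its logarithm then decreases at rate at least $4^i/(256\varepsilon^2)$. Since $256\log8<600$, we get
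\[
m(\phi_{i+1})\le4^{-i-1}\varepsilon\qquad\text{for }t\ge t_{i+1}:=t_i+600\cdot4^{-i}\varepsilon^2.
\]
The times $t_i$ increase to $800\varepsilon^2$. At that time $m(\pi/3)=0$, which contradicts $h_t>0$.
\end{proof}

\section{The Faber--Krahn inequality via the curve shortening flow}

The idea is to apply the isoperimetric inequality to the image of each level curve under $\nabla v$.

\begin{proof}[Proof of Theorem \ref{csf}]
By scaling, assume that $\lambda_1=1$, and take $v>0$. Let $M=\max v$. By log-concavity and analyticity, $v$ has exactly one critical point. So $\Gamma_s=\{v=s\}$ is a smooth convex curve for $0\le s<M$. Write $g=|\nabla v|$, let $\partial_\sigma$ be the arclength derivative, and put
\[
D(s)=\int_{\Gamma_s}\kappa g^2\,d\sigma,\qquad I(s)=\int_{\Gamma_s}g\,d\sigma,\qquad E(s)=\int_{\Gamma_s}\frac{|\partial_\sigma\nabla v|^2}g\,d\sigma.
\]
The closed curve $\nabla v(\Gamma_s)$ encloses the signed area $D/2=\int_{\{v>s\}}\det D^2v$. The isoperimetric and Cauchy--Schwarz inequalities give
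\begin{equation}\label{iso}
2\pi D\le\Big(\int_{\Gamma_s}|\partial_\sigma\nabla v|\,d\sigma\Big)^2\le EI.
\end{equation}
In the frame of the tangent and the normal, $D^2v$ has diagonal entries $-\kappa g$ and $\kappa g-s$, and off-diagonal entry $-\partial_\sigma g$. Thus $\det D^2v=s\kappa g-|\partial_\sigma\nabla v|^2$, and the coarea formula gives $D'=-4\pi s+2E$. Write $D=2\pi G^2$ with $G>0$. By \eqref{iso},
\begin{equation}\label{ode}
GG'+s\ge2\pi G^2/I.
\end{equation}

The function $q=J_1/J_0$ is an increasing diffeomorphism of $(0,j)$ onto $(0,\infty)$, and $q'(r)=1+q^2-q/r$. Define $r(s)$ by $q(r)=G/s$. Differentiating this relation gives
\[
r'\big(r(G^2+s^2)-Gs\big)=r(sG'-G).
\]
Hence the function $\Psi=\pi r^2(G^2+s^2)-2\pi rGs$ satisfies, by \eqref{ode},
\[
\Psi'=2\pi r^2(GG'+s)-4\pi rG\ge\frac{(2\pi rG)^2}I-4\pi rG\ge-I.
\]
As $s\to M$, both $G$ and $r$ tend to zero, so $\Psi\to0$. As $s\to0$, we have $r\to j$ and $\Psi\to j^2D(0)/2$. Therefore
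\[
\frac{j^2}2D(0)\le\int_0^MI\,ds=\int_\Omega|\nabla v|^2=1,
\]
which is \eqref{reilly}.

If equality holds, then by continuity it holds throughout \eqref{iso} at $s=0$. So $\nabla v$ describes a circle with speed proportional to $g$. The center of this circle is a multiple of $\int_{\partial\Omega}g^2\nu\,d\sigma$, which vanishes because $\lambda_1$ is translation invariant. Thus $g$ is constant. The speed $\kappa g$ is then constant too, and $\Omega$ is a disk.

The curve shortening flow preserves convexity and shrinks $\Omega_t$ to a point \cite{GH}. Along it, $\frac d{dt}|\Omega_t|=-2\pi$ and $\frac d{dt}\lambda_1=\int_{\partial\Omega_t}\kappa|\nabla v|^2\,d\sigma$. So \eqref{reilly} says that the deficit is nonincreasing. Both of its terms tend to zero at the extinction time.
\end{proof}

\section{Counterexamples along curvature flows}

\begin{proof}[Proof of Theorem \ref{counter}]
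Every smooth convex domain is a $C^\infty$ limit of domains with positive principal curvatures: add $\varepsilon|x|$ to its gauge function.

(1) Take an ellipsoid that is not a ball. By Serrin's theorem, $g^2\le\langle g^2\rangle-c$ in a neighborhood $\mathcal U$ of some boundary point. Near this point, the ellipsoid lies above the graph of a uniformly convex function $\varphi$ with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Replace $\varphi$ by $\chi(\varphi)$, where $\chi$ is smooth, convex, constant on $[0,\eta]$, equal to the identity on $[3\eta,\infty)$, and $\chi''\le C/\eta$.

Since $|\nabla\varphi|^2\le C\varphi$, the modified convex domains are bounded in $C^{1,1}$. So they converge to the ellipsoid in $C^{1,1/2}$ as $\eta\to0$, and $g$ converges uniformly. Fix a small $\eta$. The new boundary has a flat piece in $\mathcal U$, it satisfies $g^2\le\langle g^2\rangle-c/2$ in $\mathcal U$, and $H$ has a positive lower bound outside $\mathcal U$. Along positively curved approximations of this domain,
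\[
\int_{\partial\Omega}\frac{g^2-\langle g^2\rangle}H\,d\sigma\to-\infty.
\]
Now apply \eqref{dF} with $V=1/H$.

(2) Write $x=(x',x_n)$, and let $B'$ be the unit ball of $\R^{n-1}$. Let $\Omega_L$ be the cylinder $B'\times(-L,L)$, closed off by two fixed caps of revolution of height $1$ so as to be smooth and convex. The $n-2$ rotational curvatures equal $|\nu'|/|x'|$. Hence
\[
H\ge(n-2)\,x'\cdot\nu',\qquad\lim_{L\to\infty}\frac1{|\Omega_L|}\int_{\partial\Omega_L}H\,d\sigma=(n-2)(n-1).
\]
By \eqref{dF} with $V=-H$, it suffices to show that
\begin{equation}\label{goal}
\liminf_{L\to\infty}\frac1\J\int_{\partial\Omega_L}g^2\,x'\cdot\nu'\,d\sigma>\frac{(n+2)(n-1)}n=n+1-\frac2n.
\end{equation}
We use Rellich's identity with the vector field $(x',0)$.

In case (E), the integral equals $2\int|\nabla_{x'}u|^2\ge2\lambda_1(B')\int u^2$, while $(n+2)\J=2\lambda_1(\Omega_L)\int u^2$. Since $\lambda_1(\Omega_L)\to\lambda_1(B')$, the lower limit is at least $n+2$.

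In case (T), the integral equals $(n-1)T(\Omega_L)+2\int|\nabla_{x'}u|^2$. The variational characterization of $T(B')$ on each cross-section, followed by the Cauchy--Schwarz inequality, gives
\[
T(\Omega_L)^2\le(2L+2)\,T(B')\int_{\Omega_L}|\nabla_{x'}u|^2.
\]
Cutting off the torsion function of $B'$ near the ends gives $T(\Omega_L)\ge(2L-C)T(B')$. So the lower limit is at least $n+1$.

This proves \eqref{goal}. For a fixed large $L$, the strict inequality $\frac d{dt}F<0$ persists under positively curved approximation.
\end{proof}

\section{Further remarks on Question \ref{q1}}

Theorem \ref{counter} leaves one case of Question \ref{q1}: the curve shortening flow of planar convex domains. This case is the subject of Conjectures 1 and 2 in \cite{HLXY}, and we do not prove them. For the eigenvalue, one would need to replace the right-hand side of \eqref{reilly} by the smaller quantity $2\pi\lambda_1/|\Omega|$. We also do not know whether every smooth convex domain has some translate for which \eqref{fixed}, without recentering, converges to a round point.

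\end{document}
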